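\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Negative eigenvalues and the Weyl constant]{An asymptotically optimal lower bound for the number of negative eigenvalues of Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the conformally invariant lower bound for the number of negative eigenvalues of a Schr\"odinger operator by the integral of a signed potential. We show that the ratio of its best constant to the Weyl constant tends to $1$ as the dimension grows.
\end{abstract}
\maketitle

\section{Introduction}

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n\geq 3$ with Riemannian measure $\mu$. For $V\in L^\infty(M)$, let $\mathcal N(V)$ be the number of negative eigenvalues of $-\Delta-V$, counted with multiplicity. Grigor'yan, Nadirashvili and Sire \cite{GNS} proved that
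\begin{equation}\label{GNS}
\mathcal N(V)\geq \frac{C}{\mu(M)^{n/2-1}}\Big(\int_M V\,d\mu\Big)_+^{n/2},
\end{equation}
where $C>0$ depends only on the conformal class of $g$. We are concerned with the size of this constant. Let $\omega_n$ be the volume of the unit ball in $\R^n$ and set
\[
L_n=\frac{\omega_n}{(2\pi)^n},\qquad
\mathcal W(V)=\frac{L_n}{\mu(M)^{n/2-1}}\Big(\int_M V\,d\mu\Big)_+^{n/2}.
\]
By Weyl's law, $\mathcal N(V)/\mathcal W(V)\to1$ for constant potentials $V\to+\infty$. Hence no constant larger than $L_n$ is possible in (\ref{GNS}) on any manifold, even for large potentials.

Denote by $\kappa_n$ the largest number such that
\[
\mathcal N(V)\geq\kappa_n\mathcal W(V)
\]
for all metrics on $\mathbb S^n$ conformal to the round one and all $V\in L^\infty(\mathbb S^n)$.

\begin{theorem}\label{main}
$(a)$ There are absolute constants $c,C,\alpha>0$ such that, for all $n\geq3$,
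\[
\max\{c,\ 1-Cn^{-\alpha}\}\leq\kappa_n\leq e^{-1/(3n)}.
\]
$(b)$ Let $(M,g)$ be arbitrary and let $\kappa<\kappa_n$. There is a constant $B$, depending only on $\kappa$ and the conformal class of $g$, such that
\[
\mathcal N(V)\geq\kappa\,\mathcal W(V)\quad\text{for all }V\in L^\infty(M)\text{ with }\mathcal W(V)\geq B.
\]
\end{theorem}

Thus (\ref{GNS}) holds with $C=(1-O(n^{-\alpha}))L_n$, for all potentials in the conformal class of the round sphere, and for all large potentials in any other conformal class. The upper bound in $(a)$ shows that the inequality $\mathcal N\geq\mathcal W$ fails in every dimension. We do not determine the exact order of $1-\kappa_n$, and we make no attempt to optimize $\alpha$ or to compute $c$.

For constant $V$, inequality (\ref{GNS}) is due to Korevaar \cite{Kor}, and for $V\geq0$ to Grigor'yan, Netrusov and Yau \cite{GNY}. Hassannezhad \cite{Has} showed that, for the Laplacian, the dependence on the conformal class can be moved into an additive term. Kokarev \cite{Kok} bounded $C$ in terms of the conformal volume. These proofs use coverings by balls and lose factors that are at least exponential in $n$. For comparison, the best constant on $\mathbb S^2$ is $L_2/2$, by \cite{KNPP} and \cite{GNS}.

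As an example, let $0=\lambda_1<\lambda_2\leq\dots$ be the Laplace eigenvalues of a metric on $\mathbb S^n$ conformal to the round one. Taking $V=\lambda_{k+1}$, we obtain for all $k\geq 1$
\[
\lambda_{k+1}\leq\big(1+Cn^{-1-\alpha}\big)\,4\pi^2\Big(\frac{k}{\omega_n\,\mu(\mathbb S^n)}\Big)^{2/n}.
\]
Because of the exponent $n/2$ in (\ref{GNS}), a factor $1+o(1)$ here would not suffice even to keep $\kappa_n$ away from zero.

In Section 2 we reduce the problem to constant potentials. The conformal factor is then arbitrary, and we cut the manifold into pieces, each with its own wavelength. On each piece we average over plane waves, as Kr\"oger \cite{Kro} did for Neumann eigenvalues. Such averaging gives sharp bounds for sums of eigenvalues, but not for their number. On a product, the number is controlled by such sums on one factor, as was observed by Laptev \cite{Lap}; see also \cite{LW}. The main point is that, in high dimension, every piece behaves like a product when tested on functions of the relevant frequencies.

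\section{A variational problem}

The next lemma follows the classical solution of the Yamabe problem in the negative case. It takes the place of the optimization over potentials in \cite{GNS}. The \emph{index} of a quadratic form is the maximal dimension of a subspace on which it is negative definite.

\begin{lemma}\label{yam}
If $\int_MV\,d\mu>0$, then there is a positive continuous function $\rho$ on $M$ such that $L_n\int_M\rho\,d\mu\geq\mathcal W(V)$ and $\mathcal N(V)$ is the index of
\begin{equation}\label{Q}
Q(f)=\int_M\big(\rho^{1-2/n}|\nabla f|^2-\rho|f|^2\big)d\mu .
\end{equation}
\end{lemma}

\begin{proof}
The functional
\[
J(\phi)=\int_M\Big(V\phi^2-|\nabla\phi|^2-\frac{n-2}{n}|\phi|^{\frac{2n}{n-2}}\Big)d\mu
\]
is weakly upper semicontinuous on $W^{1,2}(M)$ and tends to $-\infty$ at infinity. Hence it has a maximizer $\phi\geq0$, which solves $\Delta\phi+V\phi=\phi^{\frac{n+2}{n-2}}$. Maximizing over constants shows that $J(\phi)\geq\frac2n\mathcal W(V)/L_n>0$.

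Testing the equation with $(\phi-\|V\|_\infty^{(n-2)/4})_+$ shows that $\phi$ is bounded. Therefore $\phi\in C^1$, and $\phi>0$ by the Harnack inequality. Set $\rho=\phi^{\frac{2n}{n-2}}$. The equation gives $J(\phi)=\frac2n\int_M\rho\,d\mu$ and $\int_M(|\nabla(\phi f)|^2-V|\phi f|^2)d\mu=Q(f)$.
\end{proof}

Both $Q$ and $\int_M\rho\,d\mu$ depend only on the metric $\rho^{2/n}g$. We may therefore write them using any background metric in the conformal class.

\section{Proof of Theorem \ref{main}}

Let $\alpha\in(0,\frac1{100})$ be an absolute constant, to be chosen later. Set
\[
E=n/2,\qquad \eps=1/\lceil n^{\alpha}\rceil,\qquad \ell=\eps^{-3},\qquad d\sigma=L_nE^{n/2}dx .
\]
From now on $C$ denotes absolute constants that do not depend on $\alpha$. For $T\subset\R^n$, let $|T|$ be its Lebesgue measure and $T^R$ its open $R$-neighborhood. The core of the proof is the following estimate at a single scale.

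\begin{lemma}\label{crucial}
For a suitable $\alpha$ and all large $n$ the following holds. Let $u>0$ be continuous on $\R^n$, let $v=u^{1-2/n}$, and let $\chi:\R^n\to[0,1]$ be Lipschitz with compact support. Assume that $\nu=(1+u)1_{\{\chi>0\}}$ satisfies
\begin{equation}\label{hyp}
\int_T\nu\,dx\leq3|T^\ell|\quad\text{for all Borel sets }T.
\end{equation}
Set $w=\int\nu\,d\sigma$ and $G=\int v|\nabla\chi|^2d\sigma$. Then the index $N$ of the form
\begin{equation}\label{form}
f\mapsto\int\big(v|\nabla(\chi f)|^2-Eu|\chi f|^2\big)d\sigma,\qquad f\in C^\infty(\R^n),
\end{equation}
satisfies
\[
\int u\chi^2d\sigma\leq N+C\eps w+CG/\eps .
\]
\end{lemma}

\subsection{Proof of Theorem \ref{main} assuming Lemma \ref{crucial}}

\subsubsection*{The lower bound in $(a)$}
By (\ref{GNS}) each $\kappa_n$ is positive, so it suffices to show that $\kappa_n\geq1-C\eps$ for large $n$. Let $\int V d\mu>0$, so that $\mathcal N(V)\geq1$. Apply Lemma \ref{yam} and write $Q$ in stereographic coordinates. Then $Q$ has the form (\ref{Q}) on Euclidean $\R^n$, with a positive, continuous, bounded and integrable $\rho$. Set $W=L_n\int\rho\,dx$. We must prove that $\mathcal N(V)\geq(1-C\eps)W$.

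We first assign a scale to almost all of the mass of $\rho$. For $j\in\mathbb Z$ set $h_j=2^{-j/n}\sqrt E$ and $R_j=\ell h_j$. Choose $j_0$ with $\rho\leq2^{j_0+1}$ and put $\Omega_{j_0}=\R^n$. Given $\Omega_j$, call a Borel set $S\subset\Omega_j$ \emph{heavy} if $\int_S\rho\geq2^j|S^{R_j}|$. Let $S_j$ be the union of a maximal disjoint family of heavy sets of positive measure, and put $\Omega_{j-1}=\Omega_j\setminus S_j$. The family is at most countable, so $S_j$ is heavy, and in particular bounded. Hence
\begin{equation}\label{vol}
\sum_j2^j|S_j^{R_j}|\leq\int\rho .
\end{equation}
By maximality at the previous step, or by the choice of $j_0$,
\begin{equation}\label{light}
\int_T\rho\leq2^{j+1}|T^{R_j}|\quad\text{for all Borel sets }T\subset\Omega_j .
\end{equation}
Apply (\ref{light}) to bounded subsets of $\bigcap_j\Omega_j$ and let $j\to-\infty$. We obtain
\[
L_n\int_{\bigcap\Omega_j}\rho\leq2L_n\omega_n\ell^nE^{n/2}\leq(C\ell/\sqrt n)^n<\eps .
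\]
From now on we keep only the non-empty $S_j$ with $j\geq j_1$, where $j_1$ is such that $L_n\int_{\bigcup S_j}\rho\geq W-\eps$.

Next we separate the scales. We use exponentially distributed radii, a standard device in random partitions of metric spaces (cf.\ \cite{Bar}). Set
\[
\psi_j(x)=\big(1-\operatorname{dist}(x,S_j)/R_j\big)_+^{\log n},\qquad d_j=-\log\psi_j\in[0,\infty].
\]
Let $\tau_j$ be independent exponential random variables of mean $1$, and define
\[
\chi_j=\min\Big\{1,\ \eps^{-1}(\tau_j-d_j)_+,\ \eps^{-1}\min_{i>j}(d_i-\tau_i)_+\Big\}.
\]
These functions are Lipschitz. The sets $\{\chi_j>0\}$ are disjoint, and $\{\chi_j>0\}\subset S_j^{R_j}\cap\Omega_j$.

Fix $x\in\bigcup S_j$ and let $i$ be the largest index with $\tau_i>d_i(x)-\eps$. Conditionally on $i$, with probability at least $e^{-2\eps}$ we have $\tau_i\geq d_i(x)+\eps$, and then $\chi_i(x)=1$. Therefore
\begin{equation}\label{cover}
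\mathbb E\sum_jL_n\int\rho\chi_j^2\geq e^{-2\eps}(W-\eps).
\end{equation}

At almost every point at most one $\nabla\chi_j$ is non-zero. Its length is then $\eps^{-1}|\nabla d_i|$ for some $i$ such that $|\tau_i-d_i|<\eps$ and $\tau_l<d_l$ for all $l>i$. For a given $i$, this event has probability at most $3\eps\psi_i\prod_{l>i}(1-\psi_l)$. Where $\psi_i>0$ we have
\[
\psi_i|\nabla d_i|^2\leq R_i^{-2}(\log n)^2\psi_i^{1-2/\log n}\leq e^2R_i^{-2}(\log n)^2(\psi_i+1/n).
\]
Let $i(x)$ be the largest index with $\psi_i(x)>0$, or $-\infty$ if there is none. We have $\sum_i\psi_i\prod_{l>i}(1-\psi_l)\leq1$ and $\sum_{i\leq j}R_i^{-2}\leq CnR_j^{-2}$. Hence, for large $n$,
\[
\mathbb E\sum_j|\nabla\chi_j(x)|^2\leq\frac{C(\log n)^2}{\eps\ell^2E}\,2^{2i(x)/n}\leq\frac{\eps^2}{E}\,2^{2i(x)/n}.
\]
By (\ref{vol}), $\int2^{i(x)}dx\leq\int\rho$. H\"older's inequality now gives
\begin{equation}\label{grad}
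\mathbb E\sum_jG_j\leq\eps^2W,\qquad\text{where } G_j=L_nE\int\rho^{1-2/n}|\nabla\chi_j|^2 .
\end{equation}

Apply Lemma \ref{crucial} to $u(y)=2^{-j}\rho(h_jy)$ and $\chi(y)=\chi_j(h_jy)$. Hypothesis (\ref{hyp}) follows from (\ref{light}). Under the substitution $x=h_jy$ the measure $d\sigma(y)$ becomes $L_n2^jdx$. The form (\ref{form}) becomes $L_nE\,Q(\chi_jf)$, the quantity $G$ becomes $G_j$, and $w$ becomes $w_j=L_n\int_{\{\chi_j>0\}}(2^j+\rho)$. By (\ref{vol}), $\sum w_j\leq2W$. Since the sets $\{\chi_j>0\}$ are disjoint, the indices add up to at most $\mathcal N(V)$. Thus
\[
\sum_jL_n\int\rho\chi_j^2\leq\mathcal N(V)+C\eps W+\frac C\eps\sum_jG_j .
\]
Taking expectations and using (\ref{cover}), (\ref{grad}) and $\mathcal N(V)\geq1$, we conclude that $\mathcal N(V)\geq(1-C\eps)W$.

\subsubsection*{The upper bound in $(a)$}
Take $V=l(l+n-1)$ on the unit sphere. Counting spherical harmonics of degree less than $l$, we find
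\[
\mathcal N(V)=\frac2{n!}\Big(l+\frac n2-1\Big)\prod_{i=0}^{n-2}(l+i),\qquad\mathcal W(V)=\frac2{n!}V^{n/2}.
\]
Since $(l+i)(l+n-1-i)=V+i(n-1-i)$, it follows that
\[
\log\frac{\mathcal N(V)}{\mathcal W(V)}\leq-\frac n{2(l+n-1)}+\frac{n(n-1)(n-2)}{12V}.
\]
For $l=(n-1)^2$ the right-hand side is less than $-1/(3n)$.

\subsubsection*{Part $(b)$}
Let $a\geq0$ be continuous and $b$ be bounded, both compactly supported in $\R^n$. Let $N$ be the index of $\int(a|\nabla f|^2-bf^2)dx$ on $C^\infty(\R^n)$. Then
\begin{equation}\label{ab}
\int b\,dx\leq\Big(\frac N{\kappa_nL_n}\Big)^{2/n}\|a\|_{L^{n/(n-2)}} .
\end{equation}
Indeed, choose a smooth metric $\rho^{2/n}dx^2$ on $\mathbb S^n$ with $\rho^{1-2/n}\geq a$ and with volume arbitrarily close to $\int a^{n/(n-2)}$. Then apply the definition of $\kappa_n$ to $V=b/\rho$, for which $\mathcal N(V)\leq N$.

Fix $\beta\in(0,\frac12)$ and a metric $g_0$ conformal to $g$, with measure $\mu_0$. Cover $M$ by $g_0$-balls $B(x_i,R)$, $i=1,\dots,i_0$, so small that each $B(x_i,3R)$ has coordinates in which
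\[
|\nabla f|_{g_0}^2d\mu_0\leq(1+\beta)|\nabla f|^2dx,\qquad dx\leq(1+\beta)d\mu_0 .
\]
Write the form $Q$ of Lemma \ref{yam} with the background metric $g_0$, and set $Y=\int\rho\,d\mu_0\geq\mathcal W(V)/L_n$.

Let $d_i=\operatorname{dist}(\cdot,x_i)$ and $s=\beta R/(2i_0)$. By averaging, there is $t\in(R,2R)$ such that the integral of $\rho$ over $\bigcup_i\{|d_i-t|<s\}$ is at most $\beta Y$. The functions
\[
\chi_i=\min\Big\{1,\ s^{-1}(t-d_i)_+,\ s^{-1}\min_{j<i}(d_j-t)_+\Big\}
\]
are positive on disjoint sets, and $\sum\int\rho\chi_i^2d\mu_0\geq(1-\beta)Y$. Moreover, $Q(\chi_if)\leq\int(a_i|\nabla f|^2-b_if^2)dx$, where
\[
a_i=(1+\beta)^2\rho^{1-2/n}\chi_i^2,\quad
b_i\,dx=\big(\rho\chi_i^2-(1+\beta^{-1})\rho^{1-2/n}|\nabla\chi_i|_{g_0}^2\big)d\mu_0 .
\]
Summing (\ref{ab}) over $i$ and using H\"older's inequality, we obtain
\[
(1-\beta)Y^{2/n}-B_0\leq(1+\beta)^3\Big(\frac{\mathcal N(V)}{\kappa_nL_n}\Big)^{2/n},
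\]
where $B_0$ depends only on $g_0$ and $\beta$. If $Y^{2/n}\geq B_0/\beta$, the left-hand side is at least $(1-2\beta)Y^{2/n}$. Choosing $\beta$ small proves $(b)$.

\subsection{Some auxiliary results}

For the rest of the paper we work under the hypotheses of Lemma \ref{crucial}, with $n$ large in terms of $\alpha$. Since $\int u\chi^2d\sigma\leq w$, we may assume that $N\leq w$ and $G\leq w$. Set
\[
D=21\ell^2,\qquad\gamma=\eps^{-13},\qquad m=2\gamma,\qquad\delta=\eps/m .
\]
Integrals and $L^p$-norms in $x$ are now taken with respect to $\sigma$. In the frequency variable we normalize the Lebesgue measure so that the ball $\{|\xi|^2\leq E\}$ has measure $1$. Then the Fourier transform $\hat f(\xi)=\int e^{-ix\cdot\xi}f\,d\sigma$ is unitary. Test functions may be complex, which does not change indices.

For an operator, $\|\cdot\|_p$ denotes the Schatten norm. For a form or a self-adjoint operator, $n_+$ is the maximal dimension of a subspace on which it is positive definite. We write $P_t=e^{t\Delta}$ and $p'=p/(p-1)$.

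\begin{lemma}\label{heat}
For $t>0$ we have $\|P_t\nu\|_2^2\leq3e^{\ell^2/2t}w$. For $1<p\leq2$, every real function $h$ and vector field $X$ in $L^p$ satisfy
\[
\|\nabla P_th\|_p\leq2\sqrt{p'/t}\,\|h\|_p,\qquad\|\dv P_tX\|_p\leq t^{-1/2}\|X\|_p .
\]
\end{lemma}

\begin{proof}
For $|x-y|<\ell$, the Cauchy--Schwarz inequality gives $(P_tf(x))^2\leq e^{\ell^2/2t}P_t(f^2)(y)$. This is the Euclidean case of Wang's Harnack inequality \cite{Wang}. Applying (\ref{hyp}) to the superlevel sets of $(P_tf)^2$, we get $\int\nu(P_tf)^2\leq3e^{\ell^2/2t}\|f\|_2^2$. Since $(\int fP_t\nu)^2\leq w\int\nu(P_tf)^2$, the first claim follows.

For $h\geq0$ and $f=P_sh$, H\"older's inequality gives
\[
\|\nabla f\|_p^2\leq\|f\|_p^{2-p}\int f^{p-2}|\nabla f|^2=-\frac1{2(p-1)}\frac d{ds}\|f\|_p^2 .
\]
The left-hand side is non-increasing in $s$. Integrating over $(0,t)$, and treating $h_+$ and $h_-$ separately in general, proves the second claim. The third follows by duality from $|\nabla P_tf|^2\leq(2t)^{-1}P_t(f^2)$.
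\end{proof}

By a \emph{weight} we mean a bounded function $\Gamma(\xi)\geq0$ supported in $\{|\xi|^2\leq n\}$. We say that it has \emph{overlap} $\Lambda$ if
\[
\int\Gamma(\xi)\Gamma(\xi+k)\,d\xi\leq\Lambda e^{-|k|^2/5}\quad\text{for all }k\in\R^n.
\]
For a Hermitian form $q$, define an operator $q^\Gamma$ on $L^2(\{\Gamma>0\})$ by
\[
\langle q^\Gamma\varphi,\varphi\rangle=q(f),\qquad\hat f=\Gamma^{1/2}\varphi .
\]
Clearly $n_+(q^\Gamma)\leq n_+(q)$. We identify a function $h$ with the form $\int h|f|^2$, so that $h^\Gamma$ has the kernel $\Gamma^{1/2}(\xi)\hat h(\xi-\eta)\Gamma^{1/2}(\eta)$. By the Kato--Seiler--Simon inequality \cite[Theorem 4.1]{Sim} and H\"older's inequality, an operator $T$ with kernel $F_1(\xi)\hat h(\xi-\eta)F_2(\eta)$ satisfies
\begin{equation}\label{KSS}
\|T\|_p\leq\|F_1\|_{2p}\|F_2\|_{2p}\|h\|_p,\qquad1\leq p<\infty .
\end{equation}

Set $H(\xi)=|\xi|^2-E$ and, for real $c$ and $a$,
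\[
q_{c,a}(f)=\int c|f|^2-\operatorname{Re}\int a\bar f\,(-\Delta-E)f .
\]
Then $q_{c,a}^\Gamma=c^\Gamma-\frac12(Ha^\Gamma+a^\Gamma H)$. If $\Gamma$ has overlap $\Lambda$, then (\ref{KSS}) and integration of the squared kernel give
\begin{align}
\|q_{c,a}^\Gamma\|_p&\leq\|(1+H^2)\Gamma\|_p\big(\|c\|_p+\|a\|_p\big),\label{Sp}\\
\|q_{c,a}^\Gamma\|_2^2&\leq\Lambda\int\big(|\hat c|+n|\hat a|\big)^2e^{-|k|^2/5}dk .\label{HS}
\end{align}

We now bring (\ref{form}) into this shape. Let $U=\{|\nabla\chi|^2\leq n\}$ and define
\begin{gather*}
a=v\chi^2,\qquad X=v\chi\nabla\chi\,1_U,\qquad b=E(u-v)\chi^2-v|\nabla\chi|^21_U,\\
q(f)=\int\big((b+Ea)|f|^2-X\cdot\nabla|f|^2-a|\nabla f|^2\big),\\
\mathcal R(f)=\int_{\R^n\setminus U}v\big(|\nabla f|^2+2|\nabla\chi|^2|f|^2\big).
\end{gather*}
Expand $|\nabla(\chi f)|^2$ on $U$, and bound it by $2\chi^2|\nabla f|^2+2|\nabla\chi|^2|f|^2$ elsewhere. This shows that (\ref{form}) is at most $\mathcal R-q$, so
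\begin{equation}\label{index}
n_+(q-\mathcal R)\leq N .
\end{equation}
For any weight with $\int\Gamma=1$, the operators $q^\Gamma$ and $\mathcal R^\Gamma$ are of trace class by (\ref{KSS}), and
\begin{equation}\label{trace}
\Tr q^\Gamma=\int b-\int H\Gamma\,d\xi\int a,\qquad\Tr\mathcal R^\Gamma\leq3G .
\end{equation}

We have $q=q_{c,a}$ with the compactly supported distribution $c=b+\dv X-\frac12\Delta a$. Each of $|b|$, $|X|$, $na$ is at most $2n\nu$. Hence Lemma \ref{heat} with $t=1/40$ yields
\begin{equation}\label{L2}
\int\big(|\hat c|+n|\hat a|\big)^2e^{-|k|^2/10}dk\leq Cn^2e^{20\ell^2}w\leq e^Dw .
\end{equation}
Finally, $u=v^{1+1/(E-1)}$ implies that
\begin{equation}\label{uv}
(E-1)(u-v)\geq v\log v .
\end{equation}

\begin{lemma}\label{L1}
We have $\|a\|_1+\|X\|_1+\|b\|_1\leq CDw$.
\end{lemma}

\begin{proof}
Clearly $\|a\|_1\leq w$ and $\|X\|_1\leq\sqrt{wG}\leq w$. By (\ref{uv}), $E(u-v)\geq-1$, so $\int b_-\leq2w$. It remains to bound $\int b$ from above.

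Let $\Gamma$ be the indicator of the ball $\{|\xi|^2\leq E+2D\}$ divided by its measure, which is at least $e^D$. The intersection of this ball with its translate by $k$ lies in a ball of squared radius $(E+2D-|k|^2/4)_+$. Hence $\Gamma$ has overlap $e^{-D}$, and $\|q^\Gamma\|_2^2\leq w$ by (\ref{HS}) and (\ref{L2}). Let $\Pi$ be the positive spectral projection of $(q-\mathcal R)^\Gamma$. By (\ref{trace}) and (\ref{index}),
\[
\int b-2Dw-3G\leq\Tr(q-\mathcal R)^\Gamma\leq\Tr(\Pi q^\Gamma)\leq\sqrt N\,\|q^\Gamma\|_2\leq w.\qedhere
\]
\end{proof}

The next lemma says that $q$ is almost independent of some $m$ coordinates.

\begin{lemma}\label{split}
After a permutation of the coordinates, there are $p\in(1,2)$ with $p'\geq m^2$ and real decompositions $c=c_0+c_1+c_2$, $a=a_0+a_1+a_2$ such that:
\begin{enumerate}
\item $\hat c_0(k)=\hat a_0(k)=0$ whenever $\max_{i\leq m}|k_i|\geq\delta^2$;
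\item $\|c_1\|_p+\|a_1\|_p\leq\eps^{-C}n^{-1/2}w^{1/p}$;
\item $\int(|\hat c_2|+n|\hat a_2|)^2e^{-|k|^2/5}dk\leq e^{-m^2}w$.
\end{enumerate}
\end{lemma}

\begin{proof}
We apply Richardson extrapolation to the heat semigroup. Set $J=m^2$, $\theta=1/(60J^2)$ and $t_j=j^2\theta$ for $1\leq j\leq J$. The values $\beta_j$ at $t=0$ of the Lagrange basis polynomials for these nodes satisfy
\[
|\beta_j|=\prod_{i\neq j}\frac{i^2}{|i^2-j^2|}=\frac{2(J!)^2}{(J-j)!\,(J+j)!}\leq2 .
\]
The interpolation error formula for $t\mapsto e^{-ts}$ gives, for $s\geq0$,
\[
\Big|1-\sum_j\beta_je^{-t_js}\Big|\leq J!\,(\theta s)^J\leq(20\theta J^2)^Je^{s/20}=3^{-J}e^{s/20}.
\]
Put $\tilde c=\sum\beta_jP_{t_j}c$ and $c_2=c-\tilde c$, and define $\tilde a$ and $a_2$ likewise. Then (3) follows from (\ref{L2}).

Let $p'=\ell^2/\theta$, and let $h$ be one of $a,X,b$. By Lemmas \ref{L1} and \ref{heat},
\[
\|P_{\theta/4}h\|_p^p\leq\|h\|_1^{2-p}\|P_{\theta/4}h\|_2^{2(p-1)}\leq(CDw)^{2-p}\big(12n^2e^{2p'}w\big)^{p-1}\leq CDw .
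\]
The quantities $D$, $J$, $p'$, $1/\theta$ are all at most $\eps^{-C}$. Recall that $c=b+\dv X-\frac12\dv\nabla a$. Applying the last two estimates of Lemma \ref{heat} at most three times, with $t=\theta/4$, we obtain
\[
\|\nabla\tilde c\|_p+\|\nabla\tilde a\|_p\leq2J\big(\|\nabla P_\theta c\|_p+\|\nabla P_\theta a\|_p\big)\leq\eps^{-C}w^{1/p}.
\]
Since $\sum_i|\partial_if|^p\leq n^{1-p/2}|\nabla f|^p$, at least $n/2$ indices $i$ satisfy
\[
\|\partial_i\tilde c\|_p+\|\partial_i\tilde a\|_p\leq\eps^{-C}n^{-1/2}w^{1/p}.
\]
We may assume that $1,\dots,m$ are among them.

Take an even probability density on $\R$ whose Fourier transform is supported in $[-\delta^2,\delta^2]$ and whose first absolute moment is at most $C\delta^{-2}$. Let $c_0,a_0$ be the convolutions of $\tilde c,\tilde a$ with this density in each of $x_1,\dots,x_m$. Put $c_1=\tilde c-c_0$ and $a_1=\tilde a-a_0$. Then (1) holds. Also $\|c_1\|_p\leq C\delta^{-2}\sum_{i\leq m}\|\partial_i\tilde c\|_p$, and likewise for $a_1$, which gives (2).
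\end{proof}

Write $\xi=(\xi',\xi'')\in\R^m\times\R^{n-m}$. Let $\Box\subset\R^m$ be the open cube of side $\delta-\delta^2$ centered at $0$, and set
\[
\Gamma_s=1_\Box(\xi')\,(E-|\xi''|^2)_+^s,\qquad I_s=\int\Gamma_s\,d\xi,\qquad I=I_\gamma .
\]
Slicing the ball $\{|\xi|^2\leq E\}$ and evaluating a beta integral, we find
\begin{equation}\label{Is}
I=\frac{(\delta-\delta^2)^m}{\omega_m},\qquad\frac{I_s}{I_{s-1}}=\frac{Es}{E+s-\gamma}.
\end{equation}
In particular, $I=\gamma I_{\gamma-1}$ and $I_s\leq sI_{s-1}$ for $s\geq\gamma$. We also have
\[
(E-|\xi''+\tfrac12k''|^2)_+(E-|\xi''-\tfrac12k''|^2)_+\leq(E-|\xi''|^2-\tfrac14|k''|^2)_+^2 .
\]
For $2s\geq\gamma$ this implies
\begin{equation}\label{over}
\begin{split}
\int\Gamma_s(\xi)\Gamma_s(\xi+k)\,d\xi&\leq I_{2s}\Big(1-\frac{|k''|^2}{4E}\Big)_+^{2s+E-\gamma}1_{\{|k'|\leq1\}}\\
&\leq2I_{2s}e^{-|k|^2/4}.
\end{split}
\end{equation}
From now on we fix the weight $\Gamma=\Gamma_{\gamma-1}/I_{\gamma-1}$. It has integral $1$ and overlap $(2\gamma)^\gamma/I$. Set $A=a^\Gamma\geq0$, $r=\gamma/(\gamma-1)$ and, for $t\geq0$,
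\[
\Psi(t)=\sup_{s\geq0}\big(st-s^\gamma/I\big)=(\gamma-1)\gamma^{-r}I^{r-1}t^r .
\]

\begin{lemma}\label{entropy}
We have $\Tr\Psi(A)\leq\int a\,(\gamma-1+\log v)+C\eps w$.
\end{lemma}

\begin{proof}
Let $F=\Gamma_\gamma/I$. Then $\int F=1$, the weight $F^{1/2}$ has overlap $2$ by (\ref{over}), and $\Gamma^r=\gamma^rI^{1-r}F$. Put $a_*=\min(a,e^{4D})$ and $Z=\int a\,a_*^{r-1}$. Since $4D(r-1)\leq1$, we have $Z\leq ew$.

For $0\leq\operatorname{Re}z\leq1$ set $h_z=a\,a_*^{r-1-rz/2}$, with $h_z=0$ where $a=0$. Let $T_z$ be the operator with kernel
\[
F^{\frac12-\frac z4}(\xi)\,\hat h_z(\xi-\eta)\,F^{\frac12-\frac z4}(\eta).
\]
Then $\Tr\Psi(A)=(\gamma-1)\|T_{2/\gamma}\|_r^r$.

If $\operatorname{Re}z=0$, then $\|T_z\|_1\leq Z$ by (\ref{KSS}). Let $\operatorname{Re}z=1$. By (\ref{KSS}), the part of $h_z$ on $\{a\leq e^{4D}\}$ contributes at most $\sqrt Z$ to $\|T_z\|_2$. The remaining part is bounded in modulus by $e^{-D}\nu$. By the overlap bound and Lemma \ref{heat}, it contributes at most $\sqrt2\,e^{-D}\|P_{1/10}\nu\|_2\leq\eps\sqrt w$. Complex interpolation of Schatten norms \cite[Chapter 2]{Sim} and the weighted arithmetic-geometric mean inequality give
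\[
\|T_{2/\gamma}\|_r^r\leq Z^{2-r}\big(\sqrt Z+\eps\sqrt w\big)^{2(r-1)}\leq Z+(r-1)C\eps w .
\]
Since $r-1=1/(\gamma-1)$, we obtain $\Tr\Psi(A)\leq(\gamma-1)Z+C\eps w$. Finally, $e^t\leq1+t+t^2$ for $t\leq1$, so
\[
(\gamma-1)Z\leq\int a\Big(\gamma-1+\log a_*+\frac{\log^2a_*}{\gamma-1}\Big).
\]
It remains to note that $a_*\leq v$, $a\log^2a_*\leq16D^2\nu$ and $D^2/\gamma\leq C\eps$.
\end{proof}

\subsection{Proof of main Lemma \ref{crucial}}

\subsubsection*{Translates of the weight}
Enumerate the lattice $\delta\mathbb Z^m\times\{0\}$ as $\zeta_1=0,\zeta_2,\dots$ in order of non-decreasing length. Set $K=\lceil(8\gamma)^\gamma/I\rceil$ and define $E_j\geq0$ by $j-1=\omega_m\delta^{-m}E_j^\gamma$. By (\ref{Is}), $\log K\leq Cm\log m$ and, for $j\leq K$,
\begin{equation}\label{Ej}
E_j^\gamma/I\leq(1+2\eps)(j-1),\qquad E_j\leq5m .
\end{equation}
The cubes of side $\delta$ centered at $\zeta_1,\dots,\zeta_{j-1}$ cover the open ball of radius $|\zeta_j|-\delta\sqrt m/2$ in $\R^m$. Hence $|\zeta_j|\leq\sqrt{E_j}+\delta\sqrt m/2$.

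Let $f_j=e^{i\zeta_j\cdot x}f$ with $j\leq K$, and let $\nabla'$ be the gradient in $x_1,\dots,x_m$. Then
\begin{align*}
|\nabla'f_j|^2&\leq(E_j+\eps)|f|^2+\Big(1+\frac{E_j}\eps\Big)\Big(\frac{\delta\sqrt m}2|f|+|\nabla'f|\Big)^2\\
&\leq(E_j+4\eps)|f|^2+12\delta^{-1}|\nabla'f|^2 .
\end{align*}
Since $|\zeta_j|^2\leq n$, we also have $\mathcal R(f_j)\leq2\mathcal R(f)$. Therefore
\begin{equation}\label{shift}
q(f_j)-\eps^{-1}\mathcal R(f_j)\geq q_*(f)-E_j\int a|f|^2,
\end{equation}
where
\[
q_*(f)=q(f)-\int a\big(4\eps|f|^2+12\delta^{-1}|\nabla'f|^2\big)-2\eps^{-1}\mathcal R(f).
\]

Set $B=q_*^\Gamma$. We have $\int(E-|\xi''|^2)\Gamma\,d\xi=\gamma$, and $|\xi'|^2\leq\eps\delta$ on the support of $\Gamma$. Thus (\ref{trace}) gives
\begin{equation}\label{TrB}
\Tr B\geq\int\big(E(u-v)+\gamma v\big)\chi^2-C\eps w-7G/\eps .
\end{equation}
Put $B_0=B$ and $B_j=B-E_jA-\eps j$ for $1\leq j\leq K$, and let
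\[
n_j=n_+(B_j),\qquad\Sigma=n_1+\dots+n_K .
\]
Then $B_j\leq B_{j-1}-\eps$, and $n_K\leq\dots\leq n_0\leq N$ by (\ref{index}). We shall bound $\Sigma$ in terms of $N$, and $\Tr B$ in terms of $\Sigma$.

\subsubsection*{The upper bound for $\Sigma$}
Consider the weight
\[
\Phi(\xi)=\sum_{j=1}^Kj^{-1}\Gamma(\xi-\zeta_j).
\]
The space $L^2(\{\Phi>0\})$ is an orthogonal sum of $K$ copies of $L^2(\{\Gamma>0\})$. Denote by $\diag$ the block diagonal part of an operator. Taking this part does not increase Schatten norms.

By (\ref{Is}) and (\ref{Ej}), the function $(1+H^2)\Phi$ has integral at most $Cm^2(1+\log K)$ and supremum at most $e^{Cm\log n}$. Since $p'\geq m^2$, its $L^p$-norm is at most $\eps^{-C}$. By (\ref{over}) and $|\zeta_j|^2\leq Cm$, the weight $\Phi$ has overlap $e^{Cm\log m}$.

Split $q^\Phi=\sum_{i=0}^2q_{c_i,a_i}^\Phi$ according to Lemma \ref{split}. The term with $i=0$ is block diagonal, because distinct translates of $\Box$ are separated by $\delta^2$ in some coordinate. By (\ref{Sp}) and (\ref{HS}) we conclude that
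\[
q^\Phi-\diag q^\Phi=O_1+O_2,\quad\|O_1\|_p\leq\eps^{-C}n^{-1/2}w^{1/p},\quad\|O_2\|_2^2\leq e^{-m^2/2}w,
\]
with self-adjoint $O_1,O_2$. We now fix $\alpha$ so small that the factor $\eps^{-C}n^{-1/2}$ here is at most $\eps^3$ for large $n$. Then
\begin{equation}\label{off}
q^\Phi\geq\diag q^\Phi-\eps/2
\end{equation}
on a subspace of codimension at most $(4\|O_1\|_p/\eps)^p+(4\|O_2\|_2/\eps)^2\leq\eps w$.

By (\ref{shift}), the $j$-th diagonal block of $(q-\eps^{-1}\mathcal R)^\Phi$ is at least $j^{-1}B_j+\eps$. Let $\mathcal U$ be the sum of the positive spectral subspaces of $B_1,\dots,B_K$, each placed in its own block. Then $\dim\mathcal U=\Sigma$ and
\[
\diag q^\Phi-\eps/2\geq S:=\eps^{-1}\diag\mathcal R^\Phi+\eps/2\quad\text{on }\mathcal U .
\]
Compress all operators to $\mathcal U$. Since $S$ is positive definite and block diagonal,
\[
\Tr(S^{-1}\mathcal R^\Phi)=\Tr(S^{-1}\diag\mathcal R^\Phi)\leq\eps\Sigma .
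\]
As $\mathcal R\geq0$, it follows that $S>\mathcal R^\Phi$ on a subspace of $\mathcal U$ of dimension at least $(1-\eps)\Sigma$. On its intersection with the subspace in (\ref{off}), the operator $(q-\mathcal R)^\Phi$ is positive definite. By (\ref{index}), $(1-\eps)\Sigma\leq N+\eps w$, whence
\begin{equation}\label{Sigma}
\Sigma\leq N+C\eps w\leq2w .
\end{equation}

\subsubsection*{The upper bound for $\Tr B$}
There are closed subspaces $\mathcal V_0\subset\dots\subset\mathcal V_K$ of $L^2(\{\Gamma>0\})$ such that $\mathcal V_j$ has codimension $n_j$ and $B_j\leq0$ on $\mathcal V_j$. Indeed, let $\mathcal V_0$ be the non-positive spectral subspace of $B$. Given $\mathcal V_{j-1}$, we have $B_j\leq-\eps$ on it. So it has a finite-dimensional complement that is orthogonal to it with respect to the form of $B_j$. Diagonalize this form on the complement and add the non-positive directions to $\mathcal V_{j-1}$.

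We compute $\Tr B$ in an orthonormal basis adapted to this chain. The space $\mathcal V_0$ gives a non-positive contribution. Each of the $n_{j-1}-n_j$ basis vectors $\varphi\in\mathcal V_j\ominus\mathcal V_{j-1}$ satisfies, by (\ref{Ej}) and the definition of $\Psi$,
\[
\langle B\varphi,\varphi\rangle\leq E_j\langle A\varphi,\varphi\rangle+\eps j\leq(1+3\eps)(j-1)+\eps+\Psi(\langle A\varphi,\varphi\rangle).
\]
We have $\sum_j(j-1)(n_{j-1}-n_j)\leq\Sigma$ and $\sum_j(n_{j-1}-n_j)\leq w$. By Jensen's inequality, the terms with $\Psi$ add up to at most $\Tr\Psi(A)$.

It remains to consider $\mathcal V_K^\perp$, which has dimension $n_K\leq\Sigma/K$. Since $B\leq q^\Gamma$, estimates (\ref{HS}), (\ref{L2}) and (\ref{Sigma}) bound its contribution by
\[
\sqrt{n_K}\,\|q^\Gamma\|_2\leq\Big(\frac{2w}K\cdot\frac{(2\gamma)^\gamma}Ie^Dw\Big)^{1/2}\leq2^{1-\gamma}e^{D/2}w\leq\eps w .
\]
Altogether, using (\ref{Sigma}) and Lemma \ref{entropy},
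\[
\Tr B\leq N+\int v\chi^2(\gamma-1+\log v)+C\eps w .
\]
Comparing with (\ref{TrB}), we obtain
\[
\int\big(E(u-v)+v-v\log v\big)\chi^2\leq N+C\eps w+7G/\eps .
\]
By (\ref{uv}), the integrand on the left is at least $u\chi^2$. This proves Lemma \ref{crucial}, and with it Theorem \ref{main}. \qed

\end{document}
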